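\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mcY}{\mathcal{Y}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\asdim}{asdim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\title{The asymptotic dimension of quotients by families of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
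We show that passing to quotients by a given family of finite groups preserves
uniform asymptotic dimension if and only if the orders of the groups are bounded.
Otherwise the dimension can jump from one to infinity. We construct graphs of
degree at most three and asymptotic dimension one whose quotients by free actions
of elementary abelian $p$-groups do not even have finite decomposition complexity.
This also gives a space of bounded geometry with property~A and without finite
decomposition complexity.
\end{abstract}
\maketitle

\section{Introduction}
Kasprowski proved that $\asdim F\backslash X=\asdim X$ for every isometric action
of a finite group $F$ on a proper metric space $X$. He deduced the same equality
for families of proper spaces and groups of bounded order
\cite[Theorem 1.1 and Corollary 1.2]{Kas}. Higginbotham and Weighill extended his
theorem to actions by coarse equivalences \cite{HW}. Wang, Yu and Zhu observed
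that the control function of the quotient depends only on that of $X$, on the
dimension and on $|F|$ \cite{WYZ}. Since the dimension of the quotient does not
depend on $|F|$, one would like to drop the bound on the orders. We will show that
this is impossible for every family of groups. Dimensions of families of spaces
are always meant uniformly.

\begin{theorem}\label{thm:main}
Let $\{F_i\}_{i\in I}$ be a family of finite groups.
\begin{enumerate}
\item Suppose that $\sup_i|F_i|<\infty$. If $F_i$ acts isometrically on an
arbitrary metric space $X_i$ for each $i$, then
\[\asdim\{F_i\backslash X_i\}=\asdim\{X_i\}.\]
The same holds for the Assouad--Nagata dimension and its asymptotic version.
\item Suppose that $\sup_i|F_i|=\infty$. Then there are finite metric spaces $X_i$
with free isometric $F_i$-actions such that
\[\asdim\{X_i\}=1\qquad\text{and}\qquad\asdim\{F_i\backslash X_i\}=\infty.\]
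Moreover, $\{F_i\backslash X_i\}$ has neither weak nor straight finite
decomposition complexity.
\end{enumerate}
\end{theorem}

Dimension one in (2) is optimal, since quotients of a zero-dimensional family are
zero-dimensional. The equalities in (1) can also be derived from Kasprowski's
corollary by rescaling and compactness. We give a direct proof, which avoids the
Higson corona and yields an explicit control function
(Proposition~\ref{prop:control}). The main work lies in (2), which for elementary
abelian groups holds in the following stronger form.

\begin{theorem}\label{thm:graphs}
For every prime $p$ there are finite connected graphs $X_m$, $m\ge1$, of degree at
most three with free actions of elementary abelian $p$-groups $F_m$ such that
$\asdim\{X_m\}=1$, while $\{F_m\backslash X_m\}$ has neither weak nor straight
finite decomposition complexity.
\end{theorem}

Finite decomposition complexity (FDC) is due to Guentner, Tessera and Yu
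\cite{GTY}. Its straight version follows both from FDC and from asymptotic
property~C, and it implies property~A \cite{DZ}. The next corollary shows that the
last implication cannot be reversed. We know of no earlier example of this with
bounded geometry.

\begin{cor}\label{cor:A}
The compact group $(\bbZ/p)^{\bbN}$ acts isometrically and with finite orbits on a
space of bounded geometry and asymptotic dimension one in such a way that the
quotient has bounded geometry and property~A, but neither weak nor straight FDC.
In particular, the quotient has neither FDC nor asymptotic property~C.
\end{cor}

Our motivation is \cite[Question 1.3]{Kas}, which comes from the injectivity
problem for the assembly map in algebraic $K$-theory. It asks whether the family
$\{F\backslash G\mid F\le G\text{ finite}\}$ has finite asymptotic dimension when
$G$ is a group of finite asymptotic dimension with a proper left-invariant metric.
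For the application FDC of this family would suffice. Theorem~\ref{thm:graphs}
shows that both conclusions fail for free actions on graphs of bounded degree, so
a positive answer would have to use more about $G$ than its bounded geometry and
its dimension. We do not settle the question itself: we have not been able to embed
the graphs $X_m$ equivariantly into a single group of finite asymptotic dimension.

Theorem~\ref{thm:graphs} is modelled on the actions of Cantor groups that raise the
covering dimension of compacta, due to Dranishnikov and West \cite{DW} (see also
the correction \cite{Yang}) and to Levin \cite{Lev1,Lev2}. The idea of replacing
simplices by complexes that become low-dimensional in a finite cover comes from
these constructions and goes back to Pontryagin's surfaces and to Williams
\cite{Wil}. We carry out a version of it with bounded degree in
Section~\ref{sec:res}. In Section~\ref{sec:inf} we iterate it and give a
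homological obstruction to FDC. Skeleta of growing dimension at growing scales
also occur in the work of Wu and Zhu on transfinite asymptotic dimension \cite{WZ}.

\section{Asymptotic dimension}\label{sec:asdim}
We first fix our terminology and then treat groups of bounded order. An
\emph{$r$-chain} in a metric space is a finite sequence of points with consecutive
distances at most $r$. The \emph{$r$-components} of a subset are the maximal
subsets whose points can be joined by $r$-chains within it. Graphs are identified
with their vertex sets and carry the path metric.

\begin{defi}
A metric space is \emph{$(n,r,D)$-colourable} if it is the union of $n+1$ subsets
whose $r$-components have diameter at most $D$. An \emph{$n$-dimensional control
function} for a family $\mcX$ is a non-decreasing function $D(r)\geq r$ such that
all members of $\mcX$ are $(n,r,D(r))$-colourable for all $r>0$. We have
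$\asdim\mcX\le n$ if such a function exists. The \emph{Assouad--Nagata dimension}
and its asymptotic version are obtained by requiring $D$ to be linear and affine,
respectively.
\end{defi}

\begin{defi}[\cite{GTY,DZ}, see also \cite{KNR}]
A family $\mcX$ is \emph{$(r,n)$-decomposable} over a family $\mcY$ if each member
of $\mcX$ is a union of $n+1$ sets, each of which is a union of members of $\mcY$
at pairwise distance greater than $r$.

The families with \emph{weak FDC} form the smallest collection that contains all
uniformly bounded families and has the following property: if there is an $n$ such
that for every $r$ the family $\mcX$ is $(r,n)$-decomposable over a family in the
collection, then $\mcX$ lies in the collection. Allowing only $n=1$ defines
\emph{FDC}.

A family $\mcX_0$ has \emph{straight FDC} if for all $r_1<r_2<\cdots$ there are
families $\mcX_1,\dots,\mcX_k$ such that each $\mcX_{i-1}$ is
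$(r_i,1)$-decomposable over $\mcX_i$ and $\mcX_k$ is uniformly bounded.
\end{defi}

Clearly finite asymptotic dimension implies weak FDC. The next lemma is the usual
step in the proof of the finite union theorem \cite{BD}.

\begin{lemma}\label{lem:union}
If a subspace $A$ is $(n,r,D)$-colourable and a subspace $B$ is
$(n,D+2r,D')$-colourable, then $A\cup B$ is $(n,r,D'+2D+2r)$-colourable.
\end{lemma}
\begin{proof}
Let $A_i$ and $B_i$ be the colour classes and consider an $r$-chain in
$A_i\cup B_i$ that meets $B_i$. Its successive points in $B_i$ have distance at
most $D+2r$, so they form a set of diameter at most $D'$. All other points of the
chain lie within $D+r$ of this set.
\end{proof}

For the rest of this section let $F$ be a group of order at most $N$, where
$N\geq2$, acting isometrically on a metric space $X$. Let
$q\colon X\to Y=F\backslash X$ be the projection, where
$d(Fx,Fx')=\min_{f\in F}d(x,fx')$. Fix $n$ and put $m=N(n+1)$.

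\begin{lemma}\label{lem:crude}
Let $D$ be an $n$-dimensional control function for $X$ and let $R>0$. Then $Y$ is
a union of $m$ sets such that each of their $R$-components lies in $q(W)$ for some
$W\subseteq X$ with $\diam W\le 2D(2mR)$.
\end{lemma}
\begin{proof}
Colour $X$ at scale $2mR$ and let $\mathcal U$ consist of the $2mR$-components of
the colour classes. For $y\in Y$ let $S(y,t)$ be the set of all $U\in\mathcal U$
such that $q(U)$ meets the closed $t$-ball around $y$. A ball of radius $mR$ in $X$
meets at most $n+1$ members of $\mathcal U$, so $|S(y,mR)|\le m$. Since $S(y,0)$ is
not empty, there is a $j\in\{0,\dots,m-1\}$ with $S(y,jR)=S(y,(j+1)R)$. Give $y$
the least such $j$ as its colour.

If $y$ and $y'$ have colour $j$ and $d(y,y')\le R$, then
$S(y,jR)\subseteq S(y',(j+1)R)=S(y',jR)$, and by symmetry equality holds. Hence an
$R$-component of colour $j$ lies in the image of the $jR$-neighbourhood of a single
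$U\in\mathcal U$. This neighbourhood has diameter at most $D(2mR)+2mR$.
\end{proof}

\begin{prop}\label{prop:control}
Let $L=\lfloor\log_2N\rfloor$. If $D$ is an $n$-dimensional control function for
$X$, then the $(m+1)(L+1)$-fold iterate of $g(t)=4D(6mt)$ is one for $Y$.
Conversely, if $D$ is an $n$-dimensional control function for $Y$, then
$r\mapsto N(2D(r)+r)$ is one for $X$.
\end{prop}
\begin{proof}
For the converse, pull back a colouring of $Y$. An $r$-component of a colour class
is then covered by $N$ balls of radius $D(r)$, which gives the bound.

For the first claim fix $r>0$ and put
\[t_0=r,\qquad t_{a+1}=g(t_a),\qquad s_i=t_{i(m+1)},\qquad R_i=3t_{i(m+1)+m}.\]
Then $s_{i+1}=4D(2mR_i)$. As in \cite{Kas}, let $F_{x,s}$ be the subgroup generated
by the elements that move $x\in X$ by at most $s$. Its elements move $x$ by at most
$Ns$. For $0\le i\le L$ let $Y_i$ be the set of orbits $Fx$ with
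$F_{x,s_i}=F_{x,s_{i+1}}$. A chain of subgroups of $F$ has at most $L$ strict
inclusions, so the $Y_i$ cover $Y$. For $Fx\in Y_i$ and $f\in F$ we have
\begin{equation}\label{eq:gap}
d(x,fx)\le s_{i+1}\quad\Longrightarrow\quad d(x,fx)\le Ns_i.
\end{equation}

By Lemma~\ref{lem:crude} we can write $Y_i=B_{i,1}\cup\dots\cup B_{i,m}$ so that
each $R_i$-component $P$ of $B_{i,j}$ lies in $q(W)$ for some $W$ with
$\diam W\le s_{i+1}/2$. Choose a lift $x_y\in W$ of every $y\in P$. If
$d(y,y')=d(x_y,fx_{y'})$, then $d(x_{y'},fx_{y'})\le2\diam W\le s_{i+1}$. So
\eqref{eq:gap} gives
\[d(y,y')\le d(x_y,x_{y'})\le d(y,y')+Ns_i.\]
Pulling back colourings of $X$ along $y\mapsto x_y$, we see that $B_{i,j}$ is
$(n,\rho,D(\rho+Ns_i))$-colourable for all $\rho\le R_i$.

Suppose that $A\subseteq Y$ is $(n,r,t_a)$-colourable with
$i(m+1)\le a<i(m+1)+m$. Taking $\rho=3t_a$ in the above, Lemma~\ref{lem:union} shows
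that $A\cup B_{i,j}$ is colourable at scale $r$ with bound
$D((N+3)t_a)+4t_a\le t_{a+1}$. We start with the empty set and add the $B_{i,j}$ in
lexicographic order. By induction $Y_0\cup\dots\cup Y_i$ is
$(n,r,s_{i+1})$-colourable, and $i=L$ is the claim.
\end{proof}

\section{Resolutions of simplicial complexes}\label{sec:res}
Fix a prime $p$. We use oriented simplicial or cellular chains with coefficients in
$\bbF_p$, and all chain maps preserve the augmentation. The \emph{degree} of a
simplicial complex is the maximal vertex degree of its $1$-skeleton. We will often
use the acyclic carrier theorem \cite[\S13]{Mun}: given acyclic subcomplexes of a
target complex, assigned monotonically to the cells of a source complex, there is a
chain map sending each cell into its subcomplex, and any two such maps are chain
homotopic.

\begin{lemma}\label{lem:kill}
Let $Q$ be a finite group, $\wt N\to N$ a principal $Q$-cover of a finite
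simplicial complex and $g\colon\wt N\to\Gamma$ a map to a finite connected graph.
Suppose that $\zeta\in H_k(N)$ maps to zero in $H_k(BQ)$. Then there is a finite
connected simplicial complex $N^+$, containing $N$ as a full subcomplex, such that
\begin{enumerate}
\item $\zeta$ maps to zero in $H_k(N^+)$,
\item $\wt N\times\bbZ/p$ extends to a principal $(Q\times\bbZ/p)$-cover $\wt N^+$
of $N^+$, and
\item the map $(x,a)\mapsto g(x)$ extends from $\wt N\times\bbZ/p$ to $\wt N^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find a possibly infinite CW-complex $N^+$ with (1)--(3). Indeed, we
can then pass to a finite subcomplex in which $\zeta$ bounds, connect it by arcs,
and replace it by a simplicial complex that is homotopy equivalent relative to $N$.
Subdividing away from $N$ makes $N$ full.

By homotopy extension we may change $g$ by a homotopy and assume that $\Gamma$ is a
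wedge of copies of $\bbR/\bbZ$, each divided into $p$ equal edges. Let $Q$ permute
the coordinates of $\Gamma^Q$. The map $x\mapsto(g(hx))_{h\in Q}$ together with a
classifying map is an equivariant map $\wt N\to\wt B=\Gamma^Q\times EQ$, and $g$ is
its composition with a coordinate projection. After attaching its mapping cylinder
we may replace $\wt N\to N$ by $\wt B\to B=\wt B/Q$ and $g$ by this projection.

The base point and the fundamental cycles of the circles span a subcomplex
$H\subseteq C_*(\Gamma)$ with zero differential, and its inclusion is a
quasi-isomorphism. Hence so is
\[H^{\otimes Q}\otimes_QC_*(EQ)\longrightarrow
C_*(\Gamma)^{\otimes Q}\otimes_QC_*(EQ)=C_*(B).\]
A basis of $H^{\otimes Q}$ is given by the fundamental cycles $[T]$ of the tori
$T\subseteq\Gamma^Q$ whose factors are circles of $\Gamma$ or the base point. The
group $Q$ permutes this basis up to sign. Let $Q_T$ be the stabiliser of $T$. Then
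$\zeta$ is a sum, over representatives $T$ of the orbits, of images of cycles
$[T]\otimes c_T$ in $B_T=(T\times EQ)/Q_T$. The projection $B\to BQ$ identifies the
summand for $\dim T=0$ with $H_k(BQ)$ and kills the others. So only tori of
positive dimension are needed.

On such a torus $\bbR/\bbZ$ acts by rotating all circle factors simultaneously, and
this commutes with $Q_T$. The subgroup $\bbZ/p$ permutes the cells of $T$ freely
and preserves $[T]$. Thus $[T]$ is the sum of the $p$ translates of some chain, and
the covering map $B_T\to B_T/(\bbZ/p)$ sends $[T]\otimes c_T$ to zero. We obtain
$N^+$ by attaching the mapping cylinder of this covering along $B_T\to B$, for each
$T$. This gives (1).

The space $\wt B_T=Q\times_{Q_T}(T\times EQ)$ is a principal $Q$-cover of $B_T$ and
a principal $(Q\times\bbZ/p)$-cover of $B_T/(\bbZ/p)$. It carries a circle action
commuting with $Q$. The mapping cylinder of
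\[\wt B_T\times\{0,\dots,p-1\}\to\wt B_T,\qquad (x,a)\mapsto\tfrac ap\cdot x\]
is a principal $(Q\times\bbZ/p)$-cover of the attached cylinder, which gives (2).
Let $g_T$ be the composition of $\wt B_T\to\wt B$ with $g$. Then
$(x,a,t)\mapsto g_T(\frac{ta}p\cdot x)$, $t\in[0,1]$, together with $g_T$ on the
far end of the cylinder, is the extension required in (3).
\end{proof}

\begin{lemma}\label{lem:functor}
Let $n\ge1$ and $Q=(\bbZ/p)^{n-1}$. To each finite simplicial complex $K$ of
dimension at most $n$ with ordered vertices one can assign a finite simplicial
complex $M(K)$, a principal $Q$-cover $\wt M(K)$, a map
$g\colon\wt M(K)\to K^{(1)}$ and a chain map $s\colon C_*(K)\to C_*(M(K))$, all
natural for order-preserving inclusions. Moreover, $M(K)$ is the union of the
subcomplexes $M(\sigma)$, $\sigma\in K$. These are non-empty and connected, and
$M(\sigma)\cap M(\tau)=M(\sigma\cap\tau)$, where $M(\emptyset)=\emptyset$.
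\end{lemma}
\begin{proof}
As a model for $BQ$ we take a product of infinite lens spaces with one cell in each
dimension, so that $C_*(BQ)$ has zero differential. By induction on $n$ we
construct in addition a natural cellular classifying map $c\colon M(K)\to BQ$ with
$c_*s(\sigma)=0$ whenever $\dim\sigma\ge1$. For $n=1$ let $M(K)=K$ and let $g$ and
$s$ be the identities.

Assume the construction is done for $n$ and put $Q^+=Q\times\bbZ/p$. Over
$n$-skeleta we keep all data and multiply the cover by $\bbZ/p$. Let
$\Delta=\Delta^{n+1}$ and $N=M(\partial\Delta)$. The cycle $z=s(\partial\Delta)$
satisfies $c_*z=0$. Lemma~\ref{lem:kill} with $\Gamma=\Delta^{(1)}$ gives a complex
$N^+$ and a chain $w$ in it with $\partial w=z$. Extend $c$ to a cellular
classifying map $N^+\to BQ^+$.

Choose a finite connected simplicial complex $P$ with a cellular map
$c\colon P\to BQ^+$ that is onto on $H_{n+1}$. As the differential of $C_*(BQ^+)$
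vanishes, $P$ contains a cycle $w'$ with $c_*w'=c_*w$. Let $M(\Delta)$ be
$N^+\sqcup P$ joined by an edge, with the cover classified by $c$, and let
$s(\Delta)=w-w'$. Take $g$ to be constant over $P$; it extends over the lifts of
the new edge because $\Gamma$ is connected. For general $K$ attach a copy of
$M(\Delta)$ along $M(\partial\sigma)$ for each $(n+1)$-simplex $\sigma$. The result
is a simplicial complex since $N$ is full in $M(\Delta)$.
\end{proof}

The next lemma will keep the degrees bounded when we iterate.

\begin{lemma}\label{lem:degree}
There are numbers $\Delta_n$, $n\ge1$, with $\Delta_1=3$ and the following
property. For every finite simplicial complex $L$ there are a finite simplicial
complex $Z$ of dimension at most $n$ and degree at most $\Delta_n$, a simplicial
map $u\colon Z\to L$, and subcomplexes $Z(L')\subseteq u^{-1}(L')$ for all
subcomplexes $L'\subseteq L$, such that
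\begin{enumerate}
\item $Z(L)=Z$, and $Z(L')$ is monotone in $L'$,
\item $Z(L')$ has the homology of the $n$-skeleton of $L'$, and
\item the number of vertices in a fibre of $u$ is bounded in terms of $n$ and the
degree of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Label the simplices $\tau$ of $L^{(n)}$ by numbers $\lambda(\tau)\in\{1,\dots,b\}$
such that distinct simplices meeting a common simplex have distinct labels. Here
$b$ depends only on the degree of $L$. A chain $\tau_0<\dots<\tau_k$ defines a
simplex $\langle\tau_0,\dots,\tau_k\rangle$ of the barycentric subdivision of
$L^{(n)}$. Consider the union of the sets
\[\langle\tau_0,\dots,\tau_k\rangle\times
\{(x_0,\dots,x_n)\in[1,b]^{n+1}\mid
x_{\dim\tau_i}=\lambda(\tau_i)\text{ for }0\le i\le k\}.\]
It is an $n$-dimensional cell complex whose cells are products of simplices and
unit cubes. A vertex $(\tau,x)$ has at most $2n$ neighbours of the form
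$(\tau,x')$. In a neighbour $(\tau',x)$ the simplex $\tau'$ is a face or coface of
$\tau$ with label $x_{\dim\tau'}$, so it is determined by its dimension. Hence the
vertex has at most $3n$ neighbours. Therefore the barycentric subdivision $Z$ of
this cell complex has degree bounded in terms of $n$, and at most $3$ if $n=1$.

Let $Z(L')$ be the preimage of the $n$-skeleton of $L'$ under the projection to the
first factor. All fibres of this projection are cubes, so (2) follows from the
Vietoris--Begle theorem. Finally order the vertices of $L$, and let $u$ send the
barycentre of a cell over $\langle\tau_0,\dots,\tau_k\rangle$ to the first vertex
of $\tau_k$. This map is simplicial and has the remaining properties.
\end{proof}

Edge paths are allowed to pause at vertices. If the vertices of a complex are
coloured, we call a path \emph{$r$-monochromatic} if it is a concatenation of paths
of length at most $r$ whose endpoints all have the same colour.

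\begin{prop}\label{prop:step}
Given integers $n\ge n'\ge1$ and $r,\delta\ge1$, there is a constant $C$ with the
following property. For every finite connected simplicial complex $K$ of dimension
at most $n$ and degree at most $\delta$ there are a finite connected simplicial
complex $K'$ of dimension at most $n'$ and degree at most $\Delta_{n'}$ and a
simplicial map $f\colon K'\to K$ such that the following hold.
\begin{enumerate}
\item Each vertex of $K$ is the image of at most $C$ vertices.
\item There are non-empty connected subcomplexes
$K'(\sigma)\subseteq f^{-1}(\sigma)$, monotone in $\sigma\in K$, and a chain map
$s\colon C_*(K^{(n')})\to C_*(K')$ with $s(\sigma)\in C_*(K'(\sigma))$.
\item There is a principal $(\bbZ/p)^{n-1}$-cover $\wt K'$ of $K'$ with a
$2$-colouring of its vertices such that, for each vertex $x$ of $\wt K'$, all
$r$-monochromatic paths starting at $x$ map into the closed star of one vertex
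$v(x)$ of $K$.
\end{enumerate}
\end{prop}
\begin{proof}
Give the edges of $K$ length one. Let $L$ be an iterated barycentric subdivision of
$M(K)$, so fine that $g$ maps every edge of the cover $\wt L$ to a set of diameter
at most $1/(8r)$. By naturality the number of subdivisions can be chosen to depend
only on $n$ and $r$. Define $\pi\colon L\to K$ by sending a vertex $x$ to a vertex
of the smallest simplex $\sigma$ with $x\in M(\sigma)$. This map is simplicial and
$\pi(M(\sigma))\subseteq\sigma$. The degree of $L$ and the sizes of the fibres of
$\pi$ are bounded in terms of $n$, $r$ and $\delta$.

Colour a vertex $x$ of $\wt L$ red if $g(x)$ is within $1/4$ of a vertex of $K$,
and call this vertex $v(x)$. Otherwise colour $x$ blue and let $v(x)$ be an
endpoint of the edge containing $g(x)$. Along a path of length at most $r$ the map
$g$ moves by at most $1/8$. So along an $r$-monochromatic path starting at $x$ it
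stays within $3/8$ of $v(x)$ in the red case, and inside one open edge in the blue
case. In both cases it stays in the open star of $v(x)$ in $K^{(1)}$. Every edge of
the path lies in some $\wt M(\sigma)$. Since $g(\wt M(\sigma))\subseteq\sigma^{(1)}$,
the simplex $\sigma$ contains $v(x)$. Hence $\pi$ maps the path into the closed
star of $v(x)$.

Now apply Lemma~\ref{lem:degree} to $L$ and $n'$, and put $K'=Z$, $f=\pi u$ and
$K'(\sigma)=Z(M(\sigma))$. Pulling back the cover and the colouring along $u$ gives
(3), and (1) is clear. The complex $Z(\tau)$ is acyclic for each simplex $\tau$ of
$L^{(n')}$, so there is a chain map $C_*(L^{(n')})\to C_*(Z)$ sending $\tau$ into
$Z(\tau)$. Composing it with the subdivision of the chain map from
Lemma~\ref{lem:functor} gives (2).
\end{proof}

\section{Quotients of infinite dimension}\label{sec:inf}
We will need examples for elementary abelian groups and for cyclic groups, and we
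begin with the former.

Let $T_m$ be the torus $(\bbR/(m+3)\bbZ)^{2^m}$ with the standard triangulation of
its unit cubes. Let $\delta_j$ be the maximum of $\Delta_{2^j}$ and the degree of
$T_j$. For $m\geq 1$ we define a tower
\[Y_m=K_{m,0}\longrightarrow K_{m,1}\longrightarrow\dots\longrightarrow K_{m,m}=T_m\]
from right to left. The complex $K_{m,j-1}$ is obtained from $K_{m,j}$ by
Proposition~\ref{prop:step} with
\[n=2^j,\qquad n'=2^{j-1},\qquad r=j,\qquad\delta=\delta_j.\]
The constant $C_j$ of this step does not depend on $m$, and $Y_m$ is a connected
graph of degree at most three.

Pull the covers $\wt K_{m,j-1}$, $1\le j\le m$, back to $Y_m$ and let $X_m$ be a
connected component of their fibre product. It is a regular cover of $Y_m$ whose
deck group $F_m$ is an elementary abelian $p$-group. By path lifting,
$F_m\backslash X_m$ is isometric to $Y_m$.

\begin{lemma}\label{lem:one}
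We have $\asdim\{X_m\}\le1$.
\end{lemma}
\begin{proof}
Fix an integer $j\geq1$. The finitely many $X_m$ with $m<j$ are bounded, so let
$m\ge j$. Colour $X_m$ by pulling back the colouring of $\wt K_{m,j-1}$. Every
point $y$ in the $j$-component of a point $x$ is the end of a $j$-monochromatic
path starting at $x$. All these paths map into one closed star $S$ in $K_{m,j}$.

Thus there are at most $(\delta_j+1)C_1\cdots C_j$ possibilities for the image of
$y$ in $Y_m$. Given this image, the number of possibilities for the first $j$
coordinates of $y$ in the fibre product is bounded in terms of $j$. The remaining
covers are pulled back from $K_{m,j}$ and are trivial over the cone $S$. So the
remaining coordinates of $y$ are determined by $x$ and the image of $y$. Hence the
cardinality of the $j$-component, and with it the diameter, is bounded
independently of $m$.
\end{proof}

For a simplex $\sigma$ of $K_{m,j}$ we define a subgraph $Y(\sigma)\subseteq Y_m$.
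For $j=0$ let $Y(\sigma)=\sigma$. For $j>0$ let $Y(\sigma)$ be the union of the
$Y(\tau)$, where $\tau$ runs through the simplices of
$K'(\sigma)\subseteq K_{m,j-1}$. By induction $Y(\sigma)$ is non-empty, connected
and monotone in $\sigma$, it maps into $\sigma$, and its size is bounded in terms
of $j$. In particular, $\diam Y(\sigma)\le\rho_j$ for a constant $\rho_j$
independent of $m$.

\begin{defi}
Let $\mcA$ be a set of non-empty subsets of $Y_m$, and let $C_*(\mcA)$ be the chain
complex of the full simplex with vertex set $\mcA$. We say that $\mcA$ has
\emph{type $(j,d,t)$} if there is a chain map
$\varphi\colon C_*(K_{m,j})\to C_*(\mcA)$ which vanishes in degrees greater than
$d$ and is such that every $A\in\mcA$ occurring as a vertex in $\varphi(\sigma)$
has distance at most $t$ from $Y(\sigma)$.
\end{defi}

\begin{lemma}\label{lem:type}
Suppose that $\mcA$ has type $(j,d,t)$.
\begin{enumerate}
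\item If $d<2^j$ and $j<m$, then $\mcA$ has type $(j+1,d,t)$.
\item If $\mcA$ is $(r,n)$-decomposable over a set $\mcB$ of non-empty subsets of
$Y_m$ and $r\ge2t+3\rho_j$, then $\mcB$ has type $(j,(n+1)(d+1)-1,t+\rho_j)$.
\item If $j=m$, $d<2^m$ and all members of $\mcA$ have diameter at most $D$, then
$m\le10(t+D+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $\varphi s$ in degrees at most $2^j$, where $s$ is as in
Proposition~\ref{prop:step}, and zero in higher degrees. This is a chain map because
$\varphi$ vanishes in degree $2^j$. The distance condition holds since
$Y(\tau)\subseteq Y(\sigma)$ for all $\tau$ occurring in $s(\sigma)$.

(2) Fix a decomposition of every $A\in\mcA$ into pieces from $\mcB$. Let
$E\subseteq C_*(\mcA)\otimes C_*(K_{m,j})$ be spanned by those $\alpha\otimes\tau$
for which $\dim\alpha\le d$ and every point of $Y(\tau)$ is within $t+\rho_j$ of
every vertex $A$ of $\alpha$. This is a subcomplex. The Alexander--Whitney diagonal
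followed by $\varphi\otimes\mathrm{id}$ is a chain map
$\varphi'\colon C_*(K_{m,j})\to E$. In every term $\alpha\otimes\tau$ of
$\varphi'(\sigma)$ the simplex $\tau$ is a face of $\sigma$.

For a generator $\alpha\otimes\tau$ of $E$ let $\mcB(\alpha,\tau)$ be the set of
those pieces of vertices of $\alpha$ that have distance at most $t+\rho_j$ from
$Y(\tau)$. This set is non-empty and monotone in $\alpha$ and $\tau$. Any two of
its members have distance at most $2t+3\rho_j\le r$, so each vertex of $\alpha$
contributes at most $n+1$ of them. Therefore
$|\mcB(\alpha,\tau)|\le(n+1)(d+1)$. The acyclic carrier theorem gives a chain map
$\chi\colon E\to C_*(\mcB)$ sending $\alpha\otimes\tau$ into the simplex on
$\mcB(\alpha,\tau)$. It vanishes in degrees at least $(n+1)(d+1)$, and
$\chi\varphi'$ is the required map.

(3) Put $e=t+D+1$ and assume that $m>10e$. The map $Y_m\to T_m$ is $1$-Lipschitz
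for the $\ell^\infty$-metric on the torus. For $A\in\mcA$ choose a vertex $a(A)$ in
its image. A non-empty set $S$ of vertices of $T_m$ with $\diam S\le2e$ lies in a
unique smallest product of short arcs $\Box(S)$. This is a contractible subcomplex,
and it is monotone in $S$.

For a simplex $\sigma$ of $T_m$ let $S(\sigma)$ be the set of vertices within $t+D$
of a vertex of $\sigma$. Then $\diam S(\sigma)\le2e$, and $a(A)\in S(\sigma)$ for
all $A$ occurring in $\varphi(\sigma)$. Thus $\varphi$ maps into the subcomplex
formed by the simplices $\alpha$ with $\diam a(\alpha)\le2e$. On this subcomplex
there is a chain map $\psi$ to $C_*(T_m)$ that sends $\alpha$ into
$\Box(a(\alpha))$. Both $\psi\varphi$ and the identity send $\sigma$ into
$\Box(S(\sigma))$, so they are chain homotopic. But $\psi\varphi$ vanishes in
degree $2^m$ and $H_{2^m}(T_m)\ne0$, a contradiction.
\end{proof}

For cyclic groups there is a simpler example if we do not insist on bounded
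degree. It rests on the Ramsey argument that Erd\H{o}s and Hajnal used for shift
graphs \cite{EH}. For $N\ge2$ choose $M$ so large that every colouring of the
$N$-element subsets of $\{1,\dots,M\}$ with $N$ colours has a homogeneous set of
size $2N$. Let $W_N$ be the graph with vertex set $\{1,\dots,M\}^N\times\bbZ/N$ and
edges
\[(a_1,\dots,a_N;h)\sim(a_2,\dots,a_{N+1};h+1).\]
This is a Cayley graph of the wreath product $\bbZ/M\wr\bbZ/N$. The group $\bbZ/N$
acts freely on it by translating the \emph{height} $h$.

\begin{prop}\label{prop:cyclic}
We have $\asdim\{W_N\}\le1$, but no infinite subfamily of
$\{(\bbZ/N)\backslash W_N\}$ has weak or straight FDC.
\end{prop}
\begin{proof}
Let $r\ge1$ be an integer. If $N<8r$, then $\diam W_N\le2N<16r$. Otherwise cut
$\bbZ/N$ into an even number of arcs with between $r$ and $2r$ elements, colour the
arcs alternately, and colour $W_N$ by height. The points of an $r$-component are
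joined by paths whose heights lie in the image of an interval $[b,b+l]\subseteq\bbZ$
with $l\le4r<N$. Regard a vertex of height $h\in[b,b+l]$ as a word written in the
positions $h+1,\dots,h+N$. These paths do not change the letters in the positions
$b+l+1,\dots,b+N$. Two vertices that agree there have distance at most $3l\leq12r$:
move up to height $b+l$, down to height $b$ and up again, writing the required
letters. This proves the first claim.

The quotient is the graph on the words of length $N$ with the same shift edges.
Colour it with at most $N$ colours. By the choice of $M$ there are
$a_1<\dots<a_{2N}$ such that the words $(a_i,\dots,a_{i+N-1})$, $1\le i\le N+1$,
have the same colour. They form a path whose ends have no letter in common and hence
have distance at least $N$. So for no $n$ and $D$ are infinitely many of the
quotients $(n,1,D)$-colourable.

On the other hand, suppose that $\mcX$ is $(r,k)$-decomposable, with $r\ge1$, over
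a family of $(n,1,D)$-colourable spaces. Then the members of $\mcX$ are
$((k+1)(n+1)-1,1,D)$-colourable. By induction every family with weak or straight
FDC consists of $(n,1,D)$-colourable spaces for some $n$ and $D$.
\end{proof}

\section{Proof of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
We use the graphs $X_m$ and $Y_m=F_m\backslash X_m$ from Section~\ref{sec:inf}.
Consider families $\mcA=\bigcup_m\mcA_m$, where $\mcA_m$ consists of non-empty
subsets of $Y_m$. Say that $\mcA$ is \emph{large of type $(j,d,t)$} if $d<2^j$ and
$\mcA_m$ has type $(j,d,t)$ for all $m\ge j$. The family $\{Y_m\}$ is large of type
$(0,0,0)$: send every vertex to $Y_m$ and every edge to zero. By parts (1) and (3)
of Lemma~\ref{lem:type}, no large family is uniformly bounded.

Let $\mcA$ be large of type $(j,d,t)$ and let $n$ be given. Choose $j'\ge j$ with
$(n+1)(d+1)\le2^{j'}$. By parts (1) and (2) of Lemma~\ref{lem:type}, the pieces of
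any $(r,n)$-decomposition of $\mcA$ with $r\ge2t+3\rho_{j'}$ form a large family of
type
\[(j',\,(n+1)(d+1)-1,\,t+\rho_{j'}).\]
Thus the collection of all families without a large subfamily contains the
uniformly bounded families and has the closure property in the definition of weak
FDC. It does not contain $\{Y_m\}$, so $\{Y_m\}$ does not have weak FDC.

Neither the lower bound for $r$ nor the new type depends on the decomposition.
Taking $n=1$, we can therefore choose $r_1<r_2<\cdots$ recursively so that all
families obtained from $\{Y_m\}$ by successive $(r_i,1)$-decompositions are large.
Hence $\{Y_m\}$ does not have straight FDC.

Finally, the $X_m$ are connected and their diameters are unbounded. Together with
Lemma~\ref{lem:one} this gives $\asdim\{X_m\}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Proposition~\ref{prop:control}. The control functions given
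there depend only on $n$, $N$ and $D$, and they are linear or affine if $D$ is.

For (2), suppose first that the orders of the elements of the $F_i$ are bounded.
Then only finitely many primes divide the $|F_i|$, so for some $p$ the Sylow
$p$-subgroups have unbounded order. A group of order $p^a$ contains an abelian
subgroup of order $p^b$ with $b(b+1)\ge2a$. As the exponents are bounded, the $F_i$
contain elementary abelian $p$-groups of arbitrarily large rank. If the orders of
the elements are unbounded, the $F_i$ contain arbitrarily large cyclic groups.

In either case Theorem~\ref{thm:graphs} or Proposition~\ref{prop:cyclic} provides an
infinite set $J\subseteq I$, subgroups $A_i\le F_i$ and finite connected graphs
$Z_i$ with free $A_i$-actions, $i\in J$, such that $\asdim\{Z_i\}=1$ and
$\{A_i\backslash Z_i\}$ has neither weak nor straight FDC. For $i\notin J$ let
$A_i$ be trivial and let $Z_i$ be a point.

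Let $X_i=F_i\times_{A_i}Z_i$. This is a disjoint union of copies of $Z_i$, and we
give points in different copies the distance $c_i=1+\diam Z_i$. Then $F_i$ acts
freely and isometrically, and $F_i\backslash X_i$ is isometric to
$A_i\backslash Z_i$. At a scale $r<c_i$ the copies can be coloured separately,
while for $r\ge c_i$ we have $\diam X_i\le r$. Hence $\asdim\{X_i\}=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
Take $X_m$ and $F_m$ as in Theorem~\ref{thm:graphs} and put $c_m=m+\diam X_m$. Let
$X=\bigsqcup_mX_m$, where points of $X_m$ and $X_{m'}$, $m\ne m'$, have distance
$\max\{c_m,c_{m'}\}$. This space has bounded geometry and asymptotic dimension one.
The group $A=\prod_mF_m$ acts isometrically with finite orbits. It is isomorphic to
$(\bbZ/p)^{\bbN}$, since the $|F_m|$ are unbounded by Theorem~\ref{thm:main}(1).
The quotient $Y=A\backslash X$ has bounded geometry and contains all $Y_m$
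isometrically. So it has neither weak nor straight FDC.

Spaces of bounded geometry and finite asymptotic dimension have property~A
\cite{HR}. That is, for all $R,\varepsilon>0$ there are $S>0$ and probability
measures $\xi_x$ on $X$, supported within $S$ of $x$, with
$\|\xi_x-\xi_{x'}\|_1\le\varepsilon$ whenever $d(x,x')\le R$. Let $q\colon X\to Y$
be the projection and put
\[\eta_{q(x)}=\int_Aq_*\xi_{ax}\,da,\]
using the Haar probability measure. Points of $Y$ at distance at most $R$ have
lifts at distance at most $R$. So the measures $\eta_y$ satisfy the same conditions
on $Y$, and $Y$ has property~A.
\end{proof}

\end{document}
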